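\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sd}{sd}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak b}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\title{Shifted Fibonacci powers and the reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Patel and Siksek determined the perfect powers of the form $F_k\pm2$.
We reduce their theorem to a congruence for the index, one for each prime
exponent $5\le p<10^4$. The reduction uses two interpolation determinants and
Hilbert's reciprocity law, and can be checked by hand. It replaces their general
bounds for linear forms in logarithms, their unit equations, and about 1270 days
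of processor time. We do not reprove the congruence, but quote it from their
paper. We therefore simplify their proof without obtaining an independent one.
\end{abstract}
\maketitle

\section{Introduction}

Peth\H{o} \cite{Pe} and Shorey and Stewart \cite{SS} showed that the perfect
powers in a non-degenerate binary recurrence can be bounded effectively. Listing
them is much harder. For the Fibonacci and Lucas numbers this was done by
Bugeaud, Mignotte and Siksek \cite{BMS}. With Luca \cite{BLMS}, they went on to
solve $F_k\pm1=y^p$ and asked about $F_k\pm2=y^p$.

Bennett, Patel and Siksek \cite{BPS} answered this question in three stages.
\begin{enumerate}
\item[(A)] Hilbert modular forms give congruences for $k$.
\item[(B)] Theorems of Matveev, Mignotte and Laurent give $p<10^{11}$. A
computation of 1200 processor days and a further appeal to Laurent's theorem
give $p<5000$.
\item[(C)] Unit equations, with unknowns in fields of degree $4p$, bound $k$.
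A sieve lasting 70 processor days finishes the proof.
\end{enumerate}
We replace (B) and (C) by arguments that need no new machine computation.
We have not removed (A). Only a finite part of its conclusion is still needed,
but for that part we rely on \cite[Lemma 8.1]{BPS}. This is the only result we
take from that paper, and it is used only in Section~\ref{sec:end}.

In place of (B) we obtain $p<10^4$ directly. The method is Laurent's \cite{La},
in the form for three logarithms used in \cite{BMS}. Lombardo \cite{Lo} has
shown, for two logarithms, how much is gained by fitting the determinant to the
equation and replacing the disc in Schwarz's lemma by a better region. We do
likewise. Our additional saving comes from a square matrix whose determinant is
seen to be non-zero at a prime factor of $y$, so that no zero estimate for three
logarithms is required.

In place of (C) we adapt Cohn's treatment of square Fibonacci numbers \cite{Co},
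in which the modulus depends on the power of $2$ dividing the distance to a
known index. We use $p$-th power symbols, over fields containing the fifth roots
of unity, where Cohn uses Jacobi symbols. As in Furtw\"angler's work on Fermat's
equation \cite{Fu}, reciprocity then yields conditions of Wieferich type.

\section{Fibonacci numbers at distance two from a power}

Let $\eps=(1+\sqrt5)/2$ and $K=\Q(\sqrt5)$. The Fibonacci and Lucas numbers are
given by $\eps^k=(L_k+F_k\sqrt5)/2$ for $k\in\Z$.

\begin{thm}[Bennett, Patel and Siksek]\label{thm:main}
Let $p$ be prime. Every integer solution of $F_k\pm2=y^p$ has
$|k|\in\{1,2,3,4,9\}$.
\end{thm}

For odd $k$ we start from the factorization used in \cite{BLMS,BPS}. As
$F_{-k}=F_k$, and $k=5,7$ give no solutions, suppose $k\ge11$. Write $k=a+b$
with $a-b=\pm3$. Then
\[
F_aL_b=F_k+2(-1)^b,\qquad F_a=L_b\pm2F_b,
\]
and the two choices of $b$ account for both signs. Since
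$\gcd(F_a,L_b)\mid4$, the odd parts of $F_a$ and $L_b$ are $p$-th powers. Let
$G_i$ be whichever of $F_a,L_b$ has odd index, and write $i=3^ei'$ with
$3\nmid i'$. For odd $j$, the factors in
\[
F_{3j}=F_j(5F_j^2-3),\qquad L_{3j}=L_j(L_j^2+3)
\]
are coprime. So the odd number $G_{i'}$ is a $p$-th power. By \cite{BMS}, the
Fibonacci perfect powers are $0,1,8,144$ and the Lucas perfect powers are $1,4$.
Hence $i'=1$, and $e\ge2$ as $i\ge5$. Now $G_9$, which is $34$ or $76$, is
coprime to $G_i/G_9$. Thus $17$ or $19$ divides $G_i$ exactly once, a
contradiction.

Let $k$ be even. Squares are treated in the next section. For odd $p$, the
identity $F_{-k}=-F_k$ reduces the problem to showing that
\begin{equation}\label{eq:main}
F_{2n}+2=y^p,\qquad p\text{ an odd prime},
\end{equation}
forces $n\in\{-2,-1\}$. These are the solutions with $|y|\le1$. We prove the
following two results.

\begin{prop}\label{prop:bound}
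Every solution of \eqref{eq:main} with $|y|>1$ has $p<10^4$.
\end{prop}

\begin{prop}\label{prop:rigid}
Let $(n,y,p)$ be a solution of \eqref{eq:main} with $p<10^4$. Suppose that
\begin{equation}\label{eq:cong}
n\equiv m\pmod{\lcm(360,p)}\quad\text{for some }m\in\{-2,-1,2\}.
\end{equation}
Then $n\in\{-2,-1\}$.
\end{prop}

\section{Small exponents and small prime divisors}\label{sec:small}

Alekseyev and Tengely \cite[Table 1]{AT} show that the non-negative Fibonacci
numbers of the form $y^2\pm2$ are $2$, $3$ and $34$. The only negative one is
$F_{-2}=-1$. This settles $p=2$.

\begin{lem}\label{lem:cubes}
Every solution of \eqref{eq:main} with $p=3$ satisfies \eqref{eq:cong}.
\end{lem}
\begin{proof}
Reduction modulo $7$, $9$, $19$ and $31$ gives, respectively,
\begin{align*}
n&\equiv5,6,7\pmod 8,& n&\equiv3,7,8,10,11\pmod{12},\\
n&\equiv5,7,8\pmod 9,& n&\equiv0,4,13,14\pmod{15}.
\end{align*}
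The classes $n\equiv13,19\pmod{30}$ give the non-cubes $5,42$ modulo $61$. The
classes $n\equiv14,34\pmod{45}$ give the non-cubes $246,144$ modulo $541$. Only
$n\equiv-2,-1\pmod{360}$ remain.
\end{proof}

\begin{lem}\label{lem:six}
Every solution of \eqref{eq:main} has $\gcd(y,6)=1$.
\end{lem}
\begin{proof}
Otherwise $L_{2n}^2=5y^{2p}-20y^p+24$ is $8$ modulo $16$ or $6$ modulo $9$.
\end{proof}

\section{Finding a good prime divisor of $y$}

\begin{lem}\label{lem:prime}
If \eqref{eq:main} holds with $|y|>1$ and $p>10^4$, then $y$ has a prime factor
not dividing $30p$.
\end{lem}

The proof is a special case of the method of Bugeaud and Laurent \cite{BL}, with
the zero lemma of \cite{LMN}.

\begin{proof}
Suppose not. By Lemma~\ref{lem:six}, the $5$-part or the $p$-part of $y^p$ is at
least $|y|^{p/2}$. Put $Q=5^4$ or $Q=p$ accordingly. Let $N=5D$ be the largest
multiple of $5$ with $Q^N\mid y^p$. Then $N\ge2500$ or $N\ge p-4$ respectively.
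From $Q^N\le|y|^p\le Q^{2(N+5)}$ we get
\[
N\log Q\le|n|\le2.1\,N\log Q.
\]
We have $\eps^{2g}\equiv\pm1\pmod Q$ with $g=625$, or with $g$ one of
$(p\pm1)/2$. Doubling $g$ as often as necessary, we arrange that $\mu=N/g$ lies
in $[4,8]$ if $Q=625$, and in $[1.99,8]$ if $Q=p$. Choose $\iota=\pm1$ so that
$\gamma=\iota\eps^{2g}\equiv1\pmod Q$.

The unit $\delta=\sqrt5+\sqrt6$ is multiplicatively independent of $\eps$, and
\[
(\eps^{2n}+\delta)(\eps^{2n}-\delta^{-1})=\sqrt5\,\eps^{2n}y^p.
\]
The two factors are conjugate over $K$ and differ by $2\sqrt6$. So the ideal
$\fb=(Q,\eps^{2n}+\delta)$ of $K(\sqrt6)$ has norm $Q^2$, and
$\fb^N\mid\eps^{2n}+\delta$. On the lattice
$\Gamma=\{(t,s)\in\Z^2:g\mid t+ns\}$ put
\[
z=(t+ns)/g,\qquad \chi=\iota^z\eps^{2t}(-\delta)^s.
\]
Then $\chi$ is an injective character, and $\chi\equiv\gamma^z\pmod{\fb^N}$.

The rhombus $2|t|\log\eps+|s|\log\delta\le H$ has area exceeding $1.345H^2$. By
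averaging, translates of the rhombi with $H=0.863\sqrt{5g}$ and
$H=0.863\sqrt{Ng}$ contain sets $\Sigma_1,\Sigma_2\subset\Gamma$ of $5$ and $N$
points. Their sum lies in a translate of the rhombus with $H=0.91N/\sqrt\mu$.
On it $t$ varies by less than $|n|$, so $z$ is injective. Moreover, for a
suitable $z_0$,
\[
|z-z_0|\le\frac{|n|H}{g\log\delta}\le18D\log Q.
\]

Consider the matrix $\bigl(\binom zh\chi^l\bigr)$, with rows $0\le h<D$,
$|l|\le2$, and columns indexed by $\Sigma_1+\Sigma_2$. We claim it has rank $N$.
Otherwise some $\sum_{l\in I}P_l(z)\chi^l$ vanishes on $\Sigma_1+\Sigma_2$, with
$I\ne\emptyset$ and each $P_l$ non-zero of degree less than $D$. By
Vandermonde's formula there are $|I|$ points $v\in\Sigma_1$ with
$\det(\chi(v)^l)\ne0$. The polynomial
$\det\bigl(P_l(X+z(v))\chi(v)^l\bigr)$ then has degree exactly
$\sum\deg P_l<N$. But it vanishes at the $N$ points of $z(\Sigma_2)$, which is
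impossible.

Let $\Delta$ be a non-zero minor of order $N$. The binomial theorem gives
\[
\binom zh\chi^l\equiv
\gamma^{lh}\sum_{h\le i<N}\binom ih(\gamma^l-1)^{i-h}\binom zi
\pmod{\fb^{N-h}}.
\]
When we expand $\Delta$ multilinearly, no $i$ occurs twice in a non-zero term.
So $\fb^{N(N-D)/2}\mid\Delta$, and $|\Norm\Delta|\ge Q^{0.8N^2}$.

On the other hand, row operations replace $\binom zh$ by $(z-z_0)^h/h!$, which
has modulus at most $(18\log Q)^he^D$. Over the rows we have $\sum l=0$ and
$\sum|l|=1.2N$. Hence each of the four conjugates of $\Delta$ has modulus at most
\[
N!\,(18\log Q)^{ND/2}\,e^{ND+1.2NH}.
\]
Comparing the two bounds gives
\[
0.2\log Q\le0.204+0.1\log(18\log Q)+1.1/\sqrt\mu.
\]
This is false for $Q=625$, $\mu\ge4$, and for $Q>10^4$, $\mu\ge1.99$.
\end{proof}

\section{A bound for $p$}

We now prove Proposition~\ref{prop:bound}. Suppose $p>10^4$. Put $k=2|n|$ and
write $y$ for $|y|$. Then $y\ge7$ by Lemma~\ref{lem:prime}, and
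\[
\Lambda=p\log y+\log\sqrt5-k\log\eps
\quad\text{satisfies}\quad|\Lambda|<3y^{-p}.
\]
Let $J$ be the largest odd integer with $5.9J^2\le p$, and set
\[
D=\lceil2.5J\log y\rceil,\qquad N=J(D+1)(D+2)/2,\qquad T=ND/3.
\]
Then $J\ge41$, $D\ge200$, $N\le D^3$ and $y^{-p}\le10^{-J(D+1)}$.

Index rows by integer triples $(l,h,i)$ and columns by $(j,s,t)$, where
\[
|l|,|j|\le(J-1)/2,\qquad h,i,s,t\ge0,\qquad h+i\le D,\qquad s+t\le D.
\]
Over the rows, $\sum l=0$ and $\sum h=\sum i=T$. To a column attach $r=s+t$,
$u=-2s-t-\lfloor jk/p\rfloor$ and
\[
\chi=y^j(\sqrt5)^r\eps^u,\qquad X_1=pr-j,\qquad X_2=u+kr.
\]
Our determinant is
\[
\Delta=\det\left(\binom{X_1}h\binom{X_2}i\chi^l\right)\in K.
\]

Write $\sd$ for the standard deviation of a real function on the columns, and
put $\sigma=\sd(j)\le J/\sqrt{12}$. For any such function $\phi$ and any
matching of rows with columns, the Cauchy--Schwarz inequality gives
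\begin{equation}\label{eq:CS}
\Bigl|\sum l\phi\Bigr|\le N\sigma\sd(\phi).
\end{equation}
The variable $j$ is independent of $(s,t)$, and
\begin{equation}\label{eq:sd}
2\sigma\log y\le0.231D,\qquad
\sd(c_1s+c_2t)^2=(c_1^2-c_1c_2+c_2^2)\frac{D(D+3)}{18}.
\end{equation}
In this section a bar denotes conjugation in $K$.

\begin{lem}\label{lem:lower}
We have $\Delta\ne0$ and $\log|\Delta\overline\Delta|\ge-0.614\,N\sigma D$.
\end{lem}
\begin{proof}
Take a prime of $K$ dividing $y$ but not $5p$. Apply Laplace's expansion along
the $J$ blocks of rows with $l$ constant. Each term is $y^{\sum lj}$ times an
element integral at this prime. The exponent $\sum lj$ is least for exactly one
term, in which block $l$ receives the columns with $j=-l$.

On those columns, $(X_1,X_2)$ is an affine function of $(s,t)$ with determinant
$p$. The matrix $\bigl(\binom sh\binom ti\bigr)$ is unitriangular, so
$\det\bigl(\binom{X_1}h\binom{X_2}i\bigr)=\pm p^{T/J}$ on each block. The
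distinguished term is therefore $y^{\sum lj}$ times a unit at our prime. Hence
$\Delta\ne0$.

By \eqref{eq:CS}, at every prime of $K$,
\[
\ord\Delta\ge-N\sigma\bigl(\sigma\ord y+\sd(r)\ord\sqrt5\bigr).
\]
Now take norms, noting that $\sd(r)\log5\le0.383D$ by \eqref{eq:sd}.
\end{proof}

\begin{lem}\label{lem:upper}
With $C=p^TN!\,e^{N(D+1)}$, we have
\[
|\overline\Delta|\le Ce^{0.442N\sigma D},\qquad
|\Delta|\le2^NCe^{0.808N\sigma D}\,10^{-(J-1)T}.
\]
\end{lem}
\begin{proof}
Put $a=X_1/p$ and $w=a\log\sqrt5+(X_2-ka)\log\eps$. Then
$\log\chi=w+j\Lambda/p$, and
\[
w=s\log(\sqrt5/\eps^2)+t\log(\sqrt5/\eps)+w_j,
\]
where the $w_j$ depend only on $j$ and lie in an interval of length $0.49$.
Also $\log|\overline\chi|=2j\log y+r\log5-\log\chi$. From \eqref{eq:sd},
\[
\sd(w)\le0.101D,\qquad
\sd(\log|\overline\chi|)\le D\sqrt{0.1412+0.2323^2}\le0.442D.
\]
Subtract constants from $a$ and $w/\log\eps$ to obtain functions $A$ and $B$
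with $|A|+|B|\le D+1$. Row operations give
\[
\Delta=p^T\det\left(\frac{A^hB^i}{h!\,i!}\chi^l\right),\qquad
\left|\frac{A^hB^i}{h!\,i!}\right|\le e^{D+1}.
\]
The same formula holds for $\overline\Delta$, with $\overline\chi$ for $\chi$.
So \eqref{eq:CS} gives the first bound.

For the second, write $\chi^l=e^{lw}(1+\vartheta_{lj})$, where
$|\vartheta_{lj}|\le y^{-p}$. Then $\Delta=\sum_I\Psi_I(1)$, summed over all
sets $I$ of rows. Here $\Psi_I(z)$ is $p^T$ times the determinant with entries
$A^hB^ie^{lwz}/(h!\,i!)$, those in the rows of $I$ being multiplied by
$\vartheta_{lj}$. By \eqref{eq:CS},
\[
|\Psi_I(z)|\le Ce^{0.808N\sigma D}\,10^{-J(D+1)|I|}
\qquad\text{for }|\Re z|\le8.
\]

Since $\sum l=0$, we may replace $e^{lwz}$ by $\eps^{lBz}$. A row outside $I$
then expands in terms $z^{i'-i}A^hB^{i'}$ with $i'\ge i$. In a non-zero term of
the determinant, the pairs $(h,i')$ are distinct. There are $J(D+1-h)$ rows with
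given $h$, so for $I=\emptyset$ we have
\[
\sum i'\ge\sum_{h=0}^D\binom{J(D+1-h)}2\ge JT.
\]
Each row placed in $I$ lowers this bound by at most $J(D+1)$. Thus $\Psi_I$
vanishes at $0$ to order at least $(J-1)T-J(D+1)|I|$.

The function $\tan(\pi z/32)$ maps the strip $|\Re z|<8$ conformally onto the
unit disc, and $\tan(\pi/32)<1/10$. Schwarz's lemma gives
$|\Psi_I(1)|\le Ce^{0.808N\sigma D}10^{-(J-1)T}$. There are $2^N$ sets $I$.
\end{proof}

Combining the two lemmas and dividing by $T$, we find
\[
(J-1)\log10\le2\log p+3\cdot1.864\,\sigma+6+\frac3D(2\log N+2+\log2).
\]
The last term is less than $0.52$. As $p<5.9(J+2)^2$, it follows that
\[
0.688J<4\log(J+2)+12.4.
\]
This fails for every $J\ge41$, proving Proposition~\ref{prop:bound}.

\section{Reciprocity and its consequences}

We turn to Proposition~\ref{prop:rigid}. Let $\zeta$ be a primitive $p$-th root
of unity, and $\lambda=1-\zeta$. In a number field $M\ni\zeta$, write
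$\langle\alpha,\beta\rangle_q$ for the product of the $p$-th power Hilbert
symbols at the primes above the rational prime $q$. We use the following
classical facts; see \cite{Ha} and \cite[Exercise 2]{CF}.
\begin{enumerate}
\item[(H1)] We have $\prod_q\langle\alpha,\beta\rangle_q=1$. At a prime
$v\nmid p$, the symbol of a unit $\alpha$ with $\beta$ is the power residue
symbol $(\alpha/v)^{\pm\ord_v\beta}$.
\item[(H2)] The symbols are bimultiplicative, skew-symmetric and Galois
equivariant. In particular $\langle\alpha,\beta\rangle_q=1$ if $M$ is cyclotomic
and each of $\alpha,\beta$ is real or purely imaginary. If
$\alpha\in\Q(\zeta)$, we may replace $M$ by $\Q(\zeta)$ and $\beta$ by its norm.
\item[(H3)] Let $M=E(\zeta)$ with $E$ unramified at $p$, and let $a,b\in E$ be
$p$-integral. If $\beta\equiv1+b\lambda\pmod{\lambda^2}$, then
$\langle1+pa,\beta\rangle_p=\zeta^{\pm\Tr_{E/\Q}(ab)}$.
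\item[(H4)] Elements congruent to $1$ modulo $\lambda^{p+1}$ are local $p$-th
powers above $p$. If $M=\Q(\zeta)$ and $\ord_\lambda(\beta-1)=p$, then
$\langle p,\beta\rangle_p\ne1$.
\end{enumerate}

Assume \eqref{eq:cong} and write $n=m+\nu$. Since $F_4+2=5$ is not a perfect
power, it suffices to derive a contradiction from $\nu\ne0$. Put
$f(u)=2+(u-u^{-1})/\sqrt5$, so that $y^p=f(\eps^{2m}\eps^{2\nu})$.

Let $d$ be a positive divisor of $2\nu$ with $4\mid d$. Let $x=\eps^d$; when
$2\nu/d$ is even we also allow $x=-\eps^d$. Let $\theta$ be a root of unity
whose order is divisible by $5$ and by $p$, and is not a prime power. Then
$1-\theta$ is a unit of $M=\Q(\theta)$. Define
\[
\xi=\theta^{-2\nu/d},\qquad c=f(\eps^{2m}\xi),\qquad
\pi=\frac{1-x\theta}{1-\theta},\qquad\Pi=\Norm_{M/\Q(\zeta)}\pi.
\]

\begin{lem}\label{lem:tame}
Let $q\ne p$. Then $\langle c,\pi\rangle_q=1$ if one of the following holds at
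all primes above $q$:
\begin{enumerate}
\item[(i)] $q\ne5$ and $c$ is a unit;
\item[(ii)] $x\equiv1$;
\item[(iii)] $x\equiv-1$, and $c$ is a unit times a fixed real element of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) only primes dividing $\pi$ matter. Modulo these, $\eps^{2\nu}\equiv\xi$,
and so $c\equiv y^p$. In (ii) we have $\pi\equiv1$. In (iii), $\pi$ is congruent
to $(1+\theta)/(1-\theta)$, which is prime to $q$ and purely imaginary. So (H2)
applies.
\end{proof}

Let $\omega=e^{2\pi i/3}$ and $\rho=e^{2\pi i/5}$. We make two kinds of choice,
both with $x=\eps^d$. The factor $\rho$ is to be omitted from $\theta$ if $p=5$,
and the factor $\omega$ if $p=3$.

\smallskip\noindent\emph{Type I.}
Take $\theta=-\rho\zeta$. If $m<0$, let $d$ be the largest power of $2$ dividing
$2\nu$. Then $\xi=-1$, so $c=3$ for $m=-1$ and $c=5$ for $m=-2$. If $m=2$, take
$d=4$, so that $\xi=1$ and $c=5$.

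\smallskip\noindent\emph{Type II} (for $m<0$).
Let $3^s\,\|\,\nu$, so $s\ge2$. Take $d=2^i3^s$ with $2\le i\le4$, and
$\theta=\omega\rho\zeta$. If $i\le3$ we may also take
$\theta=-\omega\rho\zeta$, which gives the same $\xi$. Here $\xi$ has order $3$,
and
\[
c=\frac1{\sqrt5}\cdot\frac{5\sqrt5\pm3\sqrt{-3}}2\quad(m=-1),\qquad
c=\frac7{\sqrt5}\cdot\frac{\sqrt5\pm\sqrt{-3}}2\quad(m=-2).
\]
These lie in $\Q(\sqrt{-15})$ and have norms $38/5$ and $98/5$.

\smallskip
Note the congruences
\begin{gather*}
\eps^3\equiv1\pmod2,\qquad\eps^4\equiv-1\pmod3,\qquad
\eps^4\equiv1\pmod{\sqrt5},\\
\eps^8\equiv-1\pmod7,\qquad\eps^{18}\equiv1\pmod{19}.
\end{gather*}
With Lemma~\ref{lem:tame} and (H1), they show that
\begin{equation}\label{eq:wild}
\langle c,\pi\rangle_p=1
\end{equation}
for all these choices, except possibly for Type II with $m=-2$ and $i=2$.

To evaluate this symbol, suppose $p\ge7$, or $p=3$ in Type I. Write
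$\theta=\eta\zeta$ and $E=\Q(\eta)$. If $1-x\eta$ is prime to $p$, then
\begin{equation}\label{eq:b}
\pi\equiv\pi_0(1+b\lambda)\pmod{(x-1)\lambda^2},\qquad
\pi_0=\frac{1-x\eta}{1-\eta},\quad b=\frac1{1-x\eta}-\frac1{1-\eta},
\end{equation}
locally above $p$. If $c$ is also prime to $p$, choose $w$ prime to $p$ with
$c^w\equiv\pi_0^w\equiv1\pmod p$, and write $c^w=1+pa$. By (H3), equation
\eqref{eq:wild} becomes
\begin{equation}\label{eq:trace}
\Tr_{E/\Q}(ab)\equiv0\pmod p.
\end{equation}

Put $v=x\eta/\rho$. The conjugates of $x\eta$ over $\Q$ (Type I) or
$\Q(\sqrt{-15})$ (Type II) are $v\rho^{\pm1}$ and $v^{-1}\rho^{\pm2}$. The
corresponding trace of $1/(1-x\eta)$ is therefore
\[
2-\frac{\sqrt5\,(v-v^{-1})}{v^2+v+1+v^{-1}+v^{-2}}.
\]
Writing $F=F_d$ and $L=L_d$, we obtain
\begin{align}
\Tr_{E/\Q}b&=\frac{5F}{L^2-L-1}&&(\eta=-\rho),\label{eq:I}\\
\Tr_{E/\Q(\sqrt{-15})}b&=
\frac{5F\bigl(L^2-2L+2-\sqrt{-15}\,FL(2L-3)\bigr)}{2(L^4-L^3-4L^2+4L+1)}
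&&(\eta=\omega\rho).\label{eq:II}
\end{align}
For $\eta=-\omega\rho$, change the signs of $F$ and $L$ in \eqref{eq:II}. The
denominators are prime to $p$ whenever $1-x\eta$ is.

\section{Reducing to five pairs $(p,m)$}

\begin{lem}\label{lem:list}
If $7\le p<10^4$, then $m\ne2$. Moreover, either $(p,m)=(11,-1)$ or
\[
p\in\{7,\,47,\,127,\,1087,\,2207,\,4481\}.
\]
\end{lem}
\begin{proof}
Use Type I. We claim that $p\mid F_d$ or $c^{p-1}\equiv1\pmod{p^2}$. If
$1-x\eta$ is prime to $p$, this follows from \eqref{eq:trace} and \eqref{eq:I}.
Otherwise $x^5\equiv-1$ modulo a prime $\mathfrak p\mid p$ of $K$, so
$x^{5p}\equiv-1\pmod{\mathfrak p^2}$. Then $y^p\equiv c\pmod{p^2}$, and the
claim follows again.

By Montgomery's table \cite{Mo}, the only solution of
$c^{p-1}\equiv1\pmod{p^2}$ with $c\in\{3,5\}$ and $p<10^4$ odd is
$(c,p)=(3,11)$. In all other cases $p\mid F_d$, with $d$ a power of $2$. This
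excludes $m=2$, where $F_d=3$.

Now $F_d=L_2L_4\cdots L_{d/2}$, and we have the prime factorization \cite{BrMS}
\[
F_{128}=3\cdot7\cdot47\cdot127\cdot1087\cdot2207\cdot4481\cdot186812208641.
\]
Suppose $p\mid L_{2^r}$ with $r\ge7$. Then $\eps$ has order $2^{r+2}$ modulo
each prime above $p$. So $2^{r+2}\mid p-1$ if $p$ splits in $K$, and
$2^{r+1}\,\|\,p+1$ if $p$ is inert. For $p<10^4$ this leaves
\[
(p,r)=(3583,8),\ (6143,10),\ (7681,7),\ (8447,7).
\]
Iterating $L\mapsto L^2-2$ gives $L_{2^r}\equiv1041,1961,7563,6394\pmod p$
respectively, so none of these occurs.
\end{proof}

\begin{lem}\label{lem:five}
If $7\le p<10^4$, then $(p,m)=(7,-2)$.
\end{lem}
\begin{proof}
Take any other pair allowed by Lemma~\ref{lem:list}, and use Type II with
$d=4|m|\,3^s$. The order of $\eps$ modulo $p$ is $10$ or a power of $2$. Hence
$1-x\eta$ is prime to $p$ for both $\eta=\pm\omega\rho$. Also $p$ does not
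divide $F_{3d}=F(L^2-1)$, since $\gcd(F_{3d},F_{2^r})\mid F_{4|m|}$ and
$\gcd(F_{3d},F_{10})=1$.

Write $a=a_1+a_2\sqrt{-15}$. By \eqref{eq:trace} and \eqref{eq:II},
\begin{align*}
a_1(L^2-2L+2)+15a_2FL(2L-3)&\equiv0\pmod p,\\
a_1(L^2+2L+2)-15a_2FL(2L+3)&\equiv0\pmod p.
\end{align*}
Eliminating $a_2$ gives $4a_1L(L^2-1)\equiv0$, so $a_1\equiv0$ if $p\nmid L$.
If $p\mid L$, the first congruence gives the same conclusion. Thus
$(\Norm c)^w\equiv1\pmod{p^2}$. Hence the Fermat quotient
$q_p(\alpha)=(\alpha^{p-1}-1)/p\bmod p$ vanishes at $\alpha=38/5$ if $m=-1$, and
at $\alpha=98/5$ if $m=-2$. This contradicts the following table.
\[
\begin{array}{c|ccccccc}
p&7&11&47&127&1087&2207&4481\\\hline
q_p(38/5)&3&6&44&15&101&1948&524\\
q_p(98/5)&-&-&18&13&798&434&263
\end{array}
\]
\end{proof}

If $m=2$, then $y^p\equiv5\pmod{61}$. As $5$ is neither a cube nor a fifth power
modulo $61$, we are left with
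\[
(p,m)=(3,-1),\ (7,-2),\ (5,-1),\ (5,-2),\ (3,-2).
\]

\section{Eliminating the remaining pairs}

\begin{lem}
The pairs $(3,-1)$ and $(7,-2)$ do not occur.
\end{lem}
\begin{proof}
Use Type I for the first pair, and Type II with $d=16\cdot3^s$ for the second.
In both cases $c/p$ is prime to $p$, $x\equiv1\pmod p$, $L\equiv2\pmod p$ and
$p\,\|\,F$. Since $b\equiv0\pmod p$, (H3) gives $\langle c/p,\pi\rangle_p=1$. So
$\langle p,\Pi\rangle_p=1$ by \eqref{eq:wild}.

By \eqref{eq:I} and \eqref{eq:II}, $\Tr_{E/\Q}b$ is divisible by $p$ exactly
once. Taking norms in \eqref{eq:b}, we see that $\Pi$ is a rational multiple of
some $\beta$ with $\ord_\lambda(\beta-1)=p$. This contradicts (H2) and (H4).
\end{proof}

\begin{lem}
The pairs $(5,-1)$ and $(5,-2)$ do not occur.
\end{lem}
\begin{proof}
For $m=-2$, Type I gives $\langle5,\Pi\rangle_5=1$. For $m=-1$, use Type II with
$d=4\cdot3^s$ and $\theta=\omega\zeta$. Here
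\[
c^2=-\frac{27}{20}\left(1\pm\frac{5\sqrt5}{3\sqrt{-3}}\right)^2,
\]
and the bracket is a local fifth power by (H4). As
$\Pi\equiv1\pmod{\lambda^2}$, (H3) gives $\langle27/4,\Pi\rangle_5=1$. So again
$\langle5,\Pi\rangle_5=1$.

Put $\tau=(\zeta-1)/(\zeta+1)$ and
$\kappa=(x-1)/(x+1)=\sqrt5F_{d/2}/L_{d/2}$. Their orders at $\lambda$ are $1$
and $2$, the latter because $5\nmid d$. We have
\[
(1-\kappa)\pi=1+\kappa\,\frac{\theta+1}{\theta-1}.
\]
So, modulo $\lambda^6$, $\Pi$ is $1+\kappa R$ times a real element prime to $5$,
where $R=\tau$ for $m=-2$ and $R=8\tau/(3+\tau^2)$ for $m=-1$. Hence
$\langle5,1+\kappa R\rangle_5=1$.

The automorphism $\sigma_2:\zeta\mapsto\zeta^2$ sends $\kappa$ to $-\kappa$ and
$\tau$ to $2\tau/(1+\tau^2)$. By (H2), $\langle5,\beta\rangle_5=1$ for
\[
\beta=\frac{\sigma_2(1+\kappa R)}{(1+\kappa R)^3}
\equiv1-\kappa(\sigma_2R+3R)\pmod{\lambda^6}.
\]
Modulo $\lambda^4$, the quantity $\sigma_2R+3R$ is $-2\tau^3$ for $m=-2$ and
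$-136\tau^3/9$ for $m=-1$. So $\ord_\lambda(\beta-1)=5$, contrary to (H4).
\end{proof}

\begin{lem}
The pair $(3,-2)$ does not occur.
\end{lem}
\begin{proof}
Take $d=4\cdot3^s$ and $\theta=\rho\zeta$ as in Type II, but with $x=-\eps^d$.
Then $x\equiv1\pmod{18}$ and $x\equiv-1\pmod{\sqrt5}$. By (H4) and
Lemma~\ref{lem:tame}, $\langle c,\pi\rangle_q=1$ for every $q\ne7$.

Modulo $7$ we have $x^2\equiv-1$ and $\sqrt5x\equiv\pm4$. Therefore
\[
\Pi=\frac{(1-\eps^{-1}x\zeta+x^2\zeta^2)(1+\eps x^{-1}\zeta+x^{-2}\zeta^2)}
{-\zeta^2}\equiv4\mp4\sqrt{-3}\equiv-\zeta^{\pm1}\pmod7.
\]
So $\pi$ is prime to $7$, and
$\langle c,\pi\rangle_7=\langle7,\Pi\rangle_7=\zeta^{\pm4}\ne1$. This
contradicts (H1).
\end{proof}

This proves Proposition~\ref{prop:rigid}.

\section{Deducing Theorem~\ref{thm:main}}\label{sec:end}

Without using any result of \cite{BPS}, we have now proved the following.

\begin{thm}\label{thm:red}
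Theorem~\ref{thm:main} holds if $k$ is odd, if $p\le3$, or if $p>10^4$. Any
counterexample gives a solution of \eqref{eq:main} with $5\le p<10^4$ that
violates \eqref{eq:cong}.
\end{thm}

It remains to know \eqref{eq:cong} for these $1227$ primes. Here we quote stage
(A). It is shown in \cite[Lemma 8.1]{BPS} that every solution of \eqref{eq:main}
with $p\ge5$ has $n\equiv-2$, $-1$ or $2$ modulo
\[
2520\prod_{\substack{11\le\ell<10^4\\ \ell\text{ prime}}}\ell.
\]
For $p<10^4$ this modulus is a multiple of $\lcm(360,p)$. So
Theorem~\ref{thm:red} gives Theorem~\ref{thm:main} in full.

We expect that this last use of modular forms can be avoided too. For a prime
$q$ with $q\equiv1\pmod p$ and $q\equiv\pm1\pmod5$, the condition
\[
(F_{2n}+2)^{(q-1)/p}\equiv0\text{ or }1\pmod q
\]
leaves at most $2+2(q-1)/p$ classes for $n$ modulo $(q-1)/2$. Combining several
such conditions for each $p$, much as in Lemma~\ref{lem:cubes}, should give
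\eqref{eq:cong}. We have not carried out this computation for $p\ge5$, and make
no claim about its outcome.

\end{document}
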